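# Planar Drawings with Few Splits: A Polylogarithmic Approximation for the Splitting Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertex split replaces a vertex by two copies and hands each incident edge to one of them. The *splitting number* of a graph is the least number of splits that makes it planar. It is NP-hard to compute, and to our knowledge no nontrivial approximation is known for general graphs. We make two main contributions: (1) a deterministic polynomial-time algorithm that planarizes any graph of splitting number $k$ with $\mathcal O(k\log^3 k\,(\log\log k)^2)$ splits, and (2) a proof that the splitting number equals, up to a constant factor, the Euler genus plus the least number of vertex deletions that make the graph planar. The approximation ratio depends neither on the size of the graph nor on its degrees. For graphs of bounded degree, it carries over to planarization by deleting vertices or edges, where polylogarithmic ratios previously required quasi-polynomial time.

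## 1 Introduction

Vertex splitting removes crossings from a drawing without discarding any edge [7, 13]. The price is that a reader must look for a split vertex in several places, so the number of splits should be small.

Firbas, Ganian, Meunier, and Nöllenburg [12] recently minimized this number for two-layer drawings in which one layer must respect a tree. Their algorithms are exact, and exponential in either the number of splits or the degree of the tree. Their benchmark contains instances that need almost $10^4$ splits, so the number of splits cannot always be treated as small. Behind such restricted drawing styles stands the original question of the area: how few splits give a crossing-free drawing of an arbitrary graph? We show that this can be answered approximately in polynomial time, however many splits are needed.

**Problem Formulation.** The *splitting number* $\operatorname{spl}(G)$ is the least number of splits that turns $G$ into a planar graph. Any vertex may be split, any number of times. We compare it with the *apex number* $\operatorname{apex}(G)$, the least number of vertices whose deletion leaves a planar graph. We also use the *Euler genus* $\operatorname{eg}(G)$, the least Euler genus of a surface, orientable or not, in which $G$ embeds.

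**Related Work.** Computing the splitting number is NP-hard [10] and Max SNP-hard [11], even for cubic graphs. Nöllenburg et al. [21] showed that it is minor-monotone and hence non-uniformly fixed-parameter tractable. Minimizing the largest number of copies of a single vertex is a different problem, which has a constant-factor approximation [8]. Splitting has also been studied for two-layer drawings [1, 12], for pathwidth one [2], and for other target classes [14, 17].

The closest approximation results concern planarization by deletion. For bounded degree, Chekuri and Sidiropoulos [6] obtained a ratio polynomial in the optimum and $\log n$. Kawarabayashi and Sidiropoulos [16] approximate the apex number within $n^{\varepsilon}$ in polynomial time, and within a polylogarithmic factor in time $n^{\mathcal O(\log n/\log\log n)}$. Jansen and Włodarczyk [15] replaced $n$ by the optimum in both ratios. These results transfer to the splitting number when degrees are bounded, but not in general: $K_{3,n}$ has apex number $1$ and splitting number $\Theta(n)$.

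**Contributions.** Let $\lambda(x)=\log^3 x\cdot(\log\log x)^2$ for $x\ge4$, and $\lambda(x)=1$ otherwise. Our **first contribution** is the following algorithm.

**Theorem 1.** *There is a deterministic polynomial-time algorithm that, given a graph $G$ with splitting number $k$, makes $G$ planar with $\mathcal O(k\cdot\lambda(k))$ splits.*

A graph may need many splits because its genus is large, like $K_{3,n}$, or because its apex number is large, like a toroidal grid. Our **second contribution** shows that these are the only two reasons.

**Theorem 2.** *Every graph $G$ satisfies*
$$\max\{\operatorname{apex}(G),\operatorname{eg}(G)/2\}\le\operatorname{spl}(G)\le\operatorname{apex}(G)+6\operatorname{eg}(G).$$

As an **additional contribution**, Theorem 1 improves on [6, 15, 16] for graphs of bounded degree.

**Corollary 3.** *Let $G$ have maximum degree $\Delta$ and apex number $p$, and let $\ell$ be the least number of edges whose deletion makes $G$ planar. In polynomial time one can find a planarizing set of $\mathcal O(\Delta p\,\lambda(\Delta p))$ vertices, and one of $\mathcal O(\Delta\ell\,\lambda(\ell))$ edges.*

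The algorithm repeatedly halves a solution, in the spirit of iterative compression [22]. One round starts from a solution with $s$ splits and has four steps.

1. Contract the parts of the current drawing that are far from the splits. The resulting *core* consists of $\mathcal O(s)$ groups of pieces with constant-size boundaries.
2. Use separators to planarize the core with far fewer than $s$ splits.
3. Combine the old and new drawings into an embedding of $G$ of small Euler genus.
4. Cut the surface open to obtain a new solution.

Several ingredients are borrowed. Simplifying flat regions goes back to Robertson and Seymour [23] and is used in [6, 15, 16]. Lemma 14 is a version of the protrusion decompositions of [3], and Lemma 19 is due to Lee [18]. The greedy cutting in Lemma 11 follows Erickson and Har-Peled [9], who compare against a different optimum. Lemma 12 builds on MacLane's planarity criterion and its extension to surfaces [5]. The main new step is Step 3 (Lemma 21), which undoes contractions of unbounded size at a constant-factor loss in genus.

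## 2 Preliminaries

Graphs are finite and loopless. The input graph is simple, but graphs derived from it may have parallel edges. We write $\mathcal C(G)$ for the cycle space of $G$ over $\mathbb F_2$; its dimension is the *cycle rank*. Logarithms are binary.

We refer to [20] for embeddings. Surfaces are closed and may be non-orientable or disconnected, with Euler genus summed over components. Embeddings are cellular. If $G$ is embedded in $\Sigma$ with Euler genus $g$, then $H_1(\Sigma;\mathbb F_2)$ is the quotient of $\mathcal C(G)$ by the span of the face boundaries. It has dimension $g$ and carries the non-degenerate intersection form.

For a graph $P$ drawn on $\Sigma$ without crossings, let $[P]$ be the image of $\mathcal C(P)$ in homology. Let $\gamma(P)$ be the Euler genus of the embedding that $P$ inherits. We use three standard properties.

- $\gamma(P)$ is the rank of the intersection form on $[P]$. In particular, if $\gamma(P)=0$, then $P$ is planar and $\dim[P]\le g/2$.
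- The classes of closed curves that avoid $P$ span $[P]^\perp$.
- Two vertices of an embedded graph can be identified at a cost of at most $2$ in Euler genus, and at no cost if they lie in different components.

We also use the following known results.

**Fact 4.**

(a) If a connected planar graph is embedded in a surface other than the sphere, then some non-contractible simple closed curve meets it in at most two vertices and nowhere else [24, 25].

(b) A shortest cycle of an embedded graph that is not null-homologous can be found in polynomial time [25].

(c) A graph with $e$ edges and cycle rank $\beta\ge1$ has a cycle of length $\mathcal O((e/\beta)\log(\beta+1))$ [4].

(d) An $N$-vertex planar graph has a set of $\mathcal O(N/\sqrt r)$ vertices whose deletion leaves components with at most $r$ vertices [19].

(e) In a 3-connected plane graph, every face is bounded by an induced cycle, and two faces share at most one vertex or one edge [26]. Hence two vertices lie on at most two common faces.

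(f) Every graph has a tree decomposition with adhesion sets of size at most $2$, computable in polynomial time, with the following properties [27]. Each torso is a minor of the graph, and is 3-connected or has at most three vertices. Each side of each tree edge contains a vertex outside the adhesion set. If that set is $\{a,b\}$, each side contains an $a$–$b$ path.

The decomposition in (f) arises by repeatedly dividing a torso along a separation of minimum order, as long as this order is at most $2$. The next observation follows from Euler's formula.

**Observation 5 (Planar Counting).** *A simple planar bipartite graph with sides $A$ and $S$ has at most $2(|A|+|S|)$ edges. The vertices of $A$ of degree at least $3$ have total degree at most $6|S|$. The others have at most $|S|$ distinct neighborhoods of size one and at most $3|S|$ of size two.*

### 2.1 Problem-Specific Definitions

A *splitting* of $G$ is a graph $H$ obtained by a sequence of splits. It has the same edge set as $G$. Each of its vertices is a *copy* of a vertex of $G$, its *ancestor*. A vertex is *split* if it has several copies. The *cost* of $H$ is $|V(H)|-|V(G)|$, which is the number of splits performed.

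> **Planar Vertex Splitting**
> **Input:** A graph $G$.
> **Task:** Find a planar splitting of $G$ of minimum cost.

**Observation 6 (Properties of Splittings).** *Let $H$ be a planar splitting of $G$ of cost $t$.*

1. *At most $t$ vertices are split, they have at most $2t$ copies, and deleting them from $G$ leaves a planar graph.*
2. *$\mathcal C(H)$ has codimension at most $t$ in $\mathcal C(G)$, and $\operatorname{eg}(G)\le2t$.*
3. *Deletions, contractions, and subdivisions do not increase the splitting number.*

*Proof.* The first item is immediate. For the second, undo the splits one by one. For the third, perform the same operation in $H$ and discard superfluous edges and vertices. ∎

Components can be treated separately, so we assume that the input is connected and non-planar.

**Reduction Rule 1 (Planar Attachments).** Let $C$ be a connected vertex set with $|N(C)|\le2$. Suppose that $G[C\cup N(C)]$ is planar, and remains so after adding the edge $ab$ if $N(C)=\{a,b\}$. Then delete $C$, and add the edge $ab$ if $N(C)=\{a,b\}$ and this edge is missing.

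**Lemma 7 (Safety of Rule 1).** *Rule 1 preserves the splitting number. A planar splitting of the new graph yields one of the old graph at the same cost.*

*Proof.* The new graph is a minor of the old one. Conversely, take a planar splitting of the new graph. If $N(C)=\{a,b\}$, draw $C$ along the edge $ab$, attached to the two copies that this edge joins. If $N(C)=\{a\}$, draw $C$ in a face at any copy of $a$. ∎

A graph is *reduced* if it is simple, connected, and non-planar, and Rule 1 does not apply.

For $Z\subseteq V(G)$, a *$Z$-bridge* is either an edge with both ends in $Z$, or a component of $G-Z$ together with its edges to $Z$ and their ends. Its vertices in $Z$ are its *attachments*, and the others form its *interior*.

## 3 A Surface-Based Perspective on Vertex Split Minimization

We first show how to turn an embedding of small genus into a cheap planar splitting. We then give a way to construct such embeddings.

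### 3.1 Flattening Sets

Let $G$ be embedded with Euler genus $g$. A set $X\subseteq V(G)$ is *flattening* if $\gamma(G-X)=0$. The *radial graph* has the vertices of $G$ and one node in each face, and an edge from that node to each corner of the face.

**Lemma 8 (Existence).** *There is a flattening set of size at most $\operatorname{apex}(G)+4g$.*

*Proof.* After deleting $\operatorname{apex}(G)$ vertices, it suffices to prove the following: an embedded planar graph of Euler genus at most $\gamma$, where $\gamma\ge1$, has a flattening set of size at most $4\gamma-2$. We use induction on $\gamma$. By summing over components, we may assume that the graph is connected and has Euler genus exactly $\gamma$.

Delete the vertices on the curve from Fact 4(a). If the curve is non-separating, the Euler genus drops, and we use at most $2+4(\gamma-1)$ vertices in total. Otherwise its two sides have positive Euler genera $\gamma_1+\gamma_2=\gamma$, and we use at most $2+(4\gamma_1-2)+(4\gamma_2-2)$ vertices. ∎

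**Lemma 9 (Cutting).** *Let $X$ be flattening.*

1. *The radial graph has a subgraph with at most $2|X|+2g$ edges, cycle rank between $g/2$ and $g$, and no null-homologous cycle.*
2. *A planar splitting of $G$ of cost at most $|X|+2g$ can be computed in polynomial time.*

*Proof.* Let $R_X$ be the subgraph of the radial graph induced by $X$ and all face nodes. It avoids $G-X$, and every closed curve that avoids $G-X$ can be pushed onto it. Hence $[R_X]=[G-X]^\perp$, which has dimension at least $g/2$.

Take a spanning forest of $R_X$, and add edges whose fundamental cycles form a basis of $[R_X]$. Then repeatedly delete vertices of degree at most one. The resulting graph $C$ has $[C]=[R_X]$, cycle rank $\dim[R_X]$, and no null-homologous cycle.

Suppose $C$ has $x$ vertices from $X$, $f$ face nodes, and $e$ edges. Then $2f\le e\le x+f+g$. So $f\le x+g$ and $e\le2x+2g$, which proves the first item.

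Split each of the $x$ vertices into one copy for each sector between consecutive edges of $C$. This costs $e-x\le|X|+2g$. The resulting graph $H$ can be drawn on the surface disjointly from $C$, so $[H]\subseteq[C]^\perp=[G-X]$. The intersection form vanishes on this space, so $H$ is planar. ∎

*Proof of Theorem 2.* The lower bound is Observation 6. For the upper bound, apply Lemmas 8 and 9 to an embedding of minimum Euler genus. ∎

To make this algorithmic, we find a flattening set greedily.

**Lemma 10 (Short Curves).** *If $\operatorname{apex}(G)\le k$ and $g\ge1$, then the radial graph has a cycle of length $\mathcal O((1+k/g)\log(g+1))$ that is not null-homologous.*

*Proof.* By Lemma 8, the subgraph from Lemma 9(1) can be chosen with at most $2k+10g$ edges. Apply Fact 4(c) to it. ∎

**Lemma 11 (From Embeddings to Splittings).** *Let $k=\operatorname{spl}(G)$. Given an embedding of $G$ of Euler genus $g$, one can compute in polynomial time a planar splitting of cost $\mathcal O(k\log^2(g+1)+g\log(g+1))$.*

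*Proof.* Start with $X=\emptyset$. While $\gamma=\gamma(G-X)$ is positive, view $G-X$, without its isolated vertices, on its own surface of Euler genus $\gamma$. Find a shortest cycle of its radial graph that is not null-homologous, and add the vertices of $G$ on that cycle to $X$.

The cycles of the remaining graph are orthogonal to a nonzero homology class, so $\gamma$ strictly decreases. Since $\operatorname{apex}(G-X)\le k$ throughout, Lemma 10 bounds the final size of $X$ by
$$\sum_{\gamma=1}^{g}\mathcal O\bigl((1+k/\gamma)\log(g+1)\bigr).$$
Now apply Lemma 9(2). ∎

### 3.2 Sparse Families of Cycles

A family of cycles is *sparse* if every edge lies in at most two members. We identify a face of a 3-connected plane graph with its boundary cycle.

**Lemma 12 (From Cycles to Embeddings).** *Let $G$ be a connected simple graph, and let $K$ be a disjoint union of 3-connected plane graphs. Let $I$ be a set of vertices that have the same incident edges in $G$ and in $K$. Let $\mathcal F$ be a sparse family of cycles of $G$ whose members meeting $I$ are distinct faces of $K$.*

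*If $\mathcal C(G[I])+\operatorname{span}\mathcal F$ has codimension $q$ in $\mathcal C(G)$, then an embedding of $G$ of Euler genus at most $2q$ can be computed in polynomial time.*

*Proof.* Replace each edge by a band, and give each member of $\mathcal F$ through the edge its own side of the band.

At a vertex $v\notin I$, each member through $v$ joins two band sides by a corner. These corners arrange the bands at $v$ into paths and cycles. Close each path by joining its two free sides, and create one copy of $v$ for each resulting cycle.

At a vertex $v\in I$, name the sides of each incident band after the two faces of $K$ at that edge, and join the sides as in $K$. This agrees with the corners prescribed by $\mathcal F$.

We obtain an embedding of a splitting $\hat G$ of $G$. Every member of $\mathcal F$ is a face of it, and $G[I]$ is embedded as in $K$. Let $q_1$ be the codimension of $\mathcal C(\hat G)$ in $\mathcal C(G)$, and let $\hat g$ be the Euler genus of the embedding. Then $[G[I]]$ has codimension at most $q-q_1$ in homology. Its dimension is at most $\hat g/2$, because $\gamma(G[I])=0$. Hence $\hat g\le2(q-q_1)$.

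Finally, identify the copies again. Exactly $q_1$ identifications take place within a component, so the Euler genus grows by at most $2q_1$. ∎

## 4 An Approximation Algorithm for the Splitting Number

We now prove Theorem 1. We first derive it from the following lemma, whose proof occupies Subsections 4.2–4.4.

**Lemma 13 (Compression).** *Let $G$ be reduced and $k=\operatorname{spl}(G)$. Given a planar splitting of cost $s$ and an integer $r\ge2$, one can compute in polynomial time an embedding of $G$ of Euler genus $\mathcal O(rk+s\log r/\sqrt r)$.*

### 4.1 The Main Part

*Proof of Theorem 1.* By Lemma 7 we may assume that $G$ is reduced, so $k\ge1$. Start with the splitting in which every edge has its own two endpoints.

Suppose the current splitting has cost $s\ge k$, and let $2\le r\le s$. Lemma 13 gives an embedding of Euler genus $\mathcal O(s^2)$, so Lemmas 13 and 11 together give a planar splitting of cost
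$$s'\le c_0k\log^2s+c_0\Bigl(rk+\frac{s\log r}{\sqrt r}\Bigr)\log s$$
for an absolute constant $c_0$.

Choose $r=\lceil(12c_0\log s\log\log s)^2\rceil$. For $s$ above an absolute constant $s_0$, we have $r\le s$ and $\log r\le3\log\log s$. Therefore
$$s'\le s/4+\mathcal O(k\,\lambda(s)).$$

If $s>s_0$ and $s'\le s/2$, continue with the new splitting. Otherwise output the current one. There are $\mathcal O(\log|E(G)|)$ rounds, and none of them needs to know $k$.

At termination, $s=\mathcal O(k\,\lambda(s))$. As $\lambda(s)=\mathcal O(\sqrt s)$, this gives $s=\mathcal O(k^2)$, and hence $s=\mathcal O(k\,\lambda(k))$. ∎

*Proof of Corollary 3.* Instead of deleting an edge, we can detach one of its ends by a split. Thus $\operatorname{spl}(G)\le\ell\le\Delta p$. Run Theorem 1, and delete the split vertices or their incident edges. ∎

### 4.2 Terminals and the Core

From now on, fix a reduced graph $G$ and a planar splitting $G'$ of cost $s$. We use the following decomposition twice.

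**Lemma 14 (Small Boundaries).** *Let $R$ be a planar graph in which every vertex is within distance $\rho$ of a set $A$. One can compute a set $Q\supseteq A$ with $|Q|\le18(\rho+1)|A|$ such that every component of $R-Q$ has at most $6(\rho+1)$ neighbors. Any two vertices of such a component are at distance at most $6(\rho+1)(2\rho+1)$ in $R$.*

*Proof.* The last statement follows from the previous one, since the balls of radius $\rho$ around the neighbors of a component cover it. For the rest, we may add edges and assume that $R$ is a triangulation.

Let $F$ be a breadth-first forest rooted at $A$. Let $D$ be the dual graph without the edges dual to $F$. It is connected and, by Euler's formula, has cycle rank $|A|-1$.

The *bag* of a triangle consists of the vertices on the paths in $F$ from its three corners to their roots. It has size at most $3(\rho+1)$, and every edge of $R$ lies in some bag. For each vertex $x$, the triangles whose bags contain $x$ are connected in $D$. Indeed, they are met in a walk around the subtree of $F$ below $x$, and this walk crosses $F$ at most once, at the parent edge of $x$.

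Root a spanning tree of $D$. Mark both ends of each of the $|A|-1$ non-tree edges, and one triangle at each vertex of $A$. Close the marked set under lowest common ancestors. At most $6|A|$ triangles are now marked, and each component of unmarked triangles has at most two marked neighbors.

Let $Q$ be the union of the marked bags, and let $C$ be a component of $R-Q$. The triangles whose bags meet $C$ are unmarked and connected, so they lie in one unmarked component. A neighbor of $C$ occurs both in a bag of this component and in a marked bag. It therefore occurs in the bag of one of the two marked neighbors. ∎

Next we isolate the parts of $G'$ whose drawing is rigid.

**Lemma 15 (Terminals).** *One can compute a set $T\subseteq V(G')$ of terminals, containing all copies of split vertices, and a disjoint union $K$ of 3-connected plane graphs on vertices of $G'$, such that:*

1. *$|T|=\mathcal O(s)$, every component of $K$ contains a terminal, and terminals occur $\mathcal O(s)$ times in $K$;*
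2. *every non-terminal vertex of $K$ occurs only once in $K$, and has the same incident edges in $K$ and $G'$;*
3. *every component of $G'-T$ lies in $K$ or has at most four neighbors.*

*Proof.* Take the tree decomposition of $G'$ from Fact 4(f). We claim that each side of each tree edge contains a copy of a split vertex outside the adhesion set $S$.

Otherwise, that side contains a component $C$ of $G'-S$ with no such copy. If $C$ has two neighbors $a,b$ in $G'$, then the other side supplies an $a$–$b$ path. So $G'[C\cup\{a,b\}]+ab$ is planar, and it stays planar if we contract $ab$. Whether or not $a$ and $b$ have the same ancestor, Rule 1 applies to $C$ in $G$. It also applies if $C$ has fewer than two neighbors. This is a contradiction.

Hence the tree has at most $2s$ leaves. Mark every node of degree other than two, and, for each copy of a split vertex, one node whose bag contains it. The marked nodes have total degree $\mathcal O(s)$.

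Let $T$ consist of the copies of split vertices, the adhesion sets at marked nodes, and the marked bags of size at most three. Let $K$ be the disjoint union of the other marked torsos.

A torso of $K$ without terminals would be a component of $G'$ in which nothing is split. It would then be all of $G$, which is not planar. The counts in the first item follow from the bound on the total degree. A non-terminal vertex of a marked bag lies in no adhesion set, which gives the second item. The unmarked nodes form paths, each bounded by two adhesion sets, which gives the third. ∎

Draw each component of $K$ on its own sphere. Let $\operatorname{dist}$ denote distance in the graph that joins two vertices of $K$ whenever they share a face. Let $K^+$ be obtained from $K$ by adding a node in each face, adjacent to all vertices of that face. Distances in $K^+$ between vertices of $K$ lie between $\operatorname{dist}$ and $2\operatorname{dist}$.

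**Definition 16 (Depth and Core).** Set $\mu=552$. The *depth* of a vertex $v$ of $K$ is $\operatorname{dist}(v,T)$, and $v$ is *deep* if its depth is at least $\mu+5$. The *core* $G_1$ is obtained from $G$ by contracting each component of the subgraph induced by the deep vertices. Edges inside these components are discarded, and all other edges are kept.

The same contractions turn $G'$ into a planar splitting $G_1'$ of $G_1$. By Observation 6, $\operatorname{spl}(G_1)\le k$.

**Lemma 17 (Structure of the Core).** *For an absolute constant $\alpha$, one can compute a set $W'$ with $T\subseteq W'\subseteq V(G_1')$ and $|W'|=\mathcal O(s)$ such that every $W'$-bridge of $G_1'$ has at most $\alpha$ attachments.*

*Proof.* Perform the contractions in $K^+$. Every vertex of the resulting planar graph is within distance $2(\mu+5)$ of a terminal. Apply Lemma 14 to it, with $A$ the occurrences of terminals. Let $W'$ consist of $T$ and the resulting set without its face nodes. The claim follows from Lemma 15. ∎

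### 4.3 Splitting the Core

We will cut the core at a small set $Z$ and draw its bridges separately. One split vertex of an optimal solution may be attached to many bridges, so we must bound the number of non-planar bridges with some care.

Call a bridge *thin* if it has at most two attachments and is planar, even after adding an edge between its attachments if there are two. All other bridges are *thick*.

**Lemma 18 (Counting Bridges).** *Let $P$ be a connected graph with $\operatorname{spl}(P)\le k$, and let $Z\subseteq V(P)$.*

1. *At most $11k$ of the $Z$-bridges are non-planar.*
2. *The thick bridges have $\mathcal O(|Z|+k)$ attachments in total, and the thin bridges have $\mathcal O(|Z|+k)$ distinct sets of attachments.*

*Proof.* Subdivide the edges inside $Z$, so that every bridge has an interior. Fix a planar splitting $P^*$ of cost at most $k$, and let $Z^*$ be the set of copies of vertices of $Z$. Then $|Z^*|\le|Z|+k$. Contracting each component of $P^*-Z^*$ and discarding parallel edges gives a simple planar bipartite graph, to which we apply Observation 5.

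Call a bridge *clean* if no vertex of its interior is split. The interior of a clean bridge is one component of $P^*-Z^*$. At most $k$ bridges are not clean, and their interiors form at most $2k$ components.

*Statement 1.* Let $S\subseteq Z^*$ be the copies of split vertices, so $|S|\le2k$. A clean non-planar bridge must be adjacent to two copies of the same vertex, as otherwise it is a subgraph of $P^*$. At most $4k$ clean bridges have three or more neighbors in $S$.

Suppose a clean bridge $B$ has exactly two neighbors in $S$, and they are copies of the same vertex. If a second clean bridge has the same two neighbors in $S$, it supplies a path between them. Contracting this path shows that $B$ is a minor of $P^*$, and hence planar. So each of the at most $6k$ pairs accounts for at most one non-planar bridge. The total is at most $k+4k+6k$.

*Statement 2.* The bridges that are not clean have at most $2(2k+|Z^*|)$ attachments in total. The clean bridges with at least three neighbors in $Z^*$ have at most $6|Z^*|$.

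A clean bridge with at most two neighbors in $Z^*$ is thin whenever a second clean bridge has the same neighbors, by the same path argument. So at most $4|Z^*|$ of these bridges are thick. Finally, clean bridges have $\mathcal O(|Z^*|)$ distinct neighborhoods, which bounds the number of attachment sets. ∎

We find $Z$ with the following result of Lee [18]. We include a proof to show that it holds deterministically.

**Lemma 19 (Finding Separators).** *Suppose that deleting some $z$ vertices from a graph $J$ leaves components with at most $r$ vertices, where $r\ge2$. One can compute in polynomial time a set of $\mathcal O(z\log r)$ vertices whose deletion leaves components with at most $2r$ vertices.*

*Proof.* Give the vertices lengths $x_v\ge0$, and let $d(u,v)$ be the length of a shortest path, counting both ends. Minimize $\sum_vx_v$ subject to $\sum_v\max\{0,1-d(u,v)\}\le r$ for every $u$. This can be written as a linear program, and its value is at most $z$. Every ball of radius $1/2$ has at most $2r$ vertices.

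Delete all vertices with $x_v>1/4$. Then repeatedly choose a remaining vertex $u$ with the largest $x_u$. If $x_u=0$, every remaining component has at most $r$ vertices, and we stop. Otherwise, measure distances in the remaining graph, and for $0<\sigma\le1/4$ put
$$B_\sigma=\{v:d(u,v)-x_v<\sigma\},\qquad S_\sigma=\{v\in B_\sigma:d(u,v)\ge\sigma\}.$$
Then $u\in B_\sigma$ and $|B_\sigma|\le2r$, and $S_\sigma$ separates the rest of $B_\sigma$ from the other remaining vertices.

The function $V(\sigma)=x_u+\int_0^\sigma|S_\tau|\,d\tau$ satisfies $V(\sigma)\le2\sum_{v\in B_\sigma}x_v$ and $V(1/4)\le(2r+1)V(0)$. So some $\sigma$ has
$$|S_\sigma|\le4\ln(2r+1)\,V(\sigma)\le8\ln(2r+1)\sum_{v\in B_\sigma}x_v.$$
Delete $S_\sigma$, set the rest of $B_\sigma$ aside, and continue. The sets $B_\sigma$ chosen in this way are disjoint, which gives the bound. ∎

**Lemma 20 (Splitting the Core).** *One can compute in polynomial time a planar splitting of $G_1$ of cost $\mathcal O(rk+s\log r/\sqrt r)$.*

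*Proof.* Take $W'$ from Lemma 17, and let $W$ be the set of its ancestors. Since $W'$ contains all copies of split vertices, the $W'$-bridges of $G_1'$ and the $W$-bridges of $G_1$ have the same edge sets. Call them *atoms*. The *type* of an atom is its set of attachments in $W'$. By Observation 5, there are $\mathcal O(s)$ types.

Let $J$ be the bipartite graph on $W$ and the types, in which a type is adjacent to the ancestors of its members. It arises from $G_1$ by keeping one atom of each type and contracting its interior, or subdividing it if it is an edge. Hence $\operatorname{apex}(J)\le\operatorname{spl}(J)\le k$, and $J$ has $\mathcal O(s)$ vertices.

By Fact 4(d) and Lemma 19, we find a set $Z_0$ of size $\mathcal O((k+s/\sqrt r)\log r)$ such that every component of $J-Z_0$ has at most $2r$ vertices. Obtain $Z\subseteq W$ from $Z_0$ by replacing each type with its neighbors. Then $|Z|\le\alpha|Z_0|$.

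Every $Z$-bridge $B$ of $G_1$ is a union of atoms, and we claim that these have at most $2r$ types. If the interior of $B$ avoids $W$, then $B$ is a single atom. Otherwise each of its atoms has an attachment outside $Z$, so its type is not in $Z_0$. As the interior of $B$ is connected, all these types lie in one component of $J-Z_0$. This proves the claim. Consequently, the subgraph of $G_1'$ formed by the edges of $B$ contains at most $2\alpha r$ copies of split vertices.

Now partition the edges of $G_1$ into parts. Each thick $Z$-bridge is one part. Thin bridges with the same attachments together form one part, which is planar. Give every part its own copies of its attachments. By Lemma 18(2), this costs $\mathcal O(|Z|+k)$.

At most $11k$ parts are non-planar, by Lemma 18(1). Split each of them as in $G_1'$, at a further cost of at most $2\alpha r$ each. The result is a disjoint union of planar graphs, of cost $\mathcal O(|Z|+rk)$. ∎

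### 4.4 Lifting to the Whole Graph

Together with Lemma 20, the following lemma proves Lemma 13.

**Lemma 21 (Lifting).** *Given a planar splitting $H$ of $G_1$ of cost $t$, one can compute in polynomial time an embedding of $G$ of Euler genus $\mathcal O(t)$.*

The idea is to use the faces of $K$ at large depth and the faces of $H$ elsewhere. At intermediate depth the two drawings have the same faces, except near vertices that $H$ splits. We pass through those places at only $\mathcal O(t)$ vertices.

*Proof.* Draw each component of $H$ on its own sphere.

**Clusters and Ports.** Let $Y$ be the set of vertices of $K$ that have depth between $4$ and $\mu+1$ and are split in $H$. Then $|Y|\le t$. For $i=2,3$, let $U_i$ be the set of vertices $v$ of $K$ with $\operatorname{dist}(v,Y)\le i$. The vertices of $U_3$ have depth between $1$ and $\mu+4$, so they are neither terminals nor deep.

Let $R$ be the subgraph of $K^+$ induced by the vertices within distance $6$ of $Y$ in $K^+$. It contains $K[U_3]$. Apply Lemma 14 to $R$ with $A=Y$ and $\rho=6$, and let $Q$ be the intersection of the resulting set with $U_3$. Then $|Q|=\mathcal O(t)$. The components of $K[U_3\setminus Q]$ are called *clusters*. Within a cluster, depth varies by at most $42\cdot13=\mu-6$.

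We divide the vertices of $G$ into three classes.

- The *ports* are the vertices of $Q\cap U_2$.
- A vertex of $K$ that is not a port is *inner* if it has depth at least $\mu$, or lies in a cluster containing such a vertex.
- All other vertices are *outer*.

Each cluster is entirely inner or entirely outer. Inner vertices have depth at least $6$, and outer vertices of $K$ have depth less than $\mu$. All deep vertices are inner. Vertices of $G_1$ and $H$ inherit these classes. Let $I$ be the set of inner vertices of $G$.

A *seam edge* joins an inner and an outer vertex. A face of $K$ is *mixed* if it contains both an inner and an outer vertex. It is *exceptional* if it contains at least two vertices of $Q$. By Observation 5 and Fact 4(e), there are at most $6|Q|+2\cdot2\cdot3|Q|=18|Q|$ incidences between $Q$ and exceptional faces. In particular, at most $9|Q|$ faces are exceptional.

**Claim A.** *A non-exceptional face of $K$ that contains a port is not mixed.*

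The port lies in $U_2$, so the face lies in $U_3$. Its other vertices form a path that avoids $Q$, and so they lie in one cluster.

**Claim B.** *Both faces of $K$ at a seam edge are faces of $H$.*

If both ends of the edge were in $U_2$, they would lie in the same cluster, since neither is a port. So one end $v$ has $\operatorname{dist}(v,Y)\ge3$.

Let $f$ be a face at the edge. It is mixed, so its vertices have depth between $5$ and $\mu$. The vertices of all faces that meet $f$ thus have depth between $4$ and $\mu+1$, and they are within distance $2$ of $v$. None of them is a terminal, is deep, or is split in $H$.

By Fact 4(e), $f$ is an induced cycle, and every other face that meets $f$ becomes a path when $V(f)$ is deleted. The outer ends of any two consecutive edges leaving $f$ are joined by such a path. These paths are present in $H$, so all neighbors of $f$ lie in one component of $H-V(f)$. Hence all edges leave $f$ on the same side, and the other side is a face of $H$. This proves Claim B.

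**The Family of Cycles.** Let $H^-$ be obtained from $H$ by deleting all edges between ports and inner vertices. Its *regions* are the connected pieces of the spheres that remain when $H^-$ is removed. The *boundary* of a region is the set of edges that have the region on exactly one side. These boundaries span $\mathcal C(H^-)$.

By Claim A, a non-exceptional mixed face contains no port, so it contains a seam edge. By Claim B, it is a face of $H$, and therefore a region of $H^-$.

Let $\mathcal F$ consist of the following cycles of $G$.

1. All non-exceptional faces of $K$ that contain an inner vertex.
2. For each region of $H^-$ whose boundary has no seam edge, a decomposition into cycles of those boundary edges that have no inner end.

The decomposition in the second item exists. No edge of such a boundary joins an inner to a non-inner vertex, so the selected edges have even degree at every vertex of $H$. They avoid the contracted vertices, so they also have even degrees in $G$.

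The family is sparse. An edge with an inner end lies only in members of the first kind, and so in at most two. Now let $e$ have no inner end. A member of the first kind through $e$ contains at most one port, so one end of $e$ is outer. That member is therefore mixed, and hence a region of $H^-$. Thus the members through $e$ come from distinct regions at $e$, and there are at most two.

**Bounding the Codimension.** Let $\bar G$ be obtained from $G$ by contracting each component of $G[I]$ and discarding the edges of $G[I]$. Restricting an edge set to the remaining edges maps $\mathcal C(G)$ onto $\mathcal C(\bar G)$, with kernel $\mathcal C(G[I])$. Let $L$ be the span of the restrictions of the members of $\mathcal F$. We show that $L$ has codimension $\mathcal O(t)$ in $\mathcal C(\bar G)$. Let $\bar G^-$ be $\bar G$ without the edges between ports and inner vertices.

First, consider a non-exceptional face that contains an edge from a port $w$ to an inner vertex. By Claim A, all its vertices except $w$ are inner. So it belongs to $\mathcal F$, and it restricts to its two edges at $w$.

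Such faces link the edges between ports and inner vertices into groups. Each group either contains all edges at its port or begins at an exceptional face. So there are at most $19|Q|$ groups. By adding elements of $L$, we can make any element of $\mathcal C(\bar G)$ use at most one fixed edge of each group. Hence $L+\mathcal C(\bar G^-)$ has codimension at most $19|Q|$.

Second, $\bar G^-$ arises from $H^-$ by undoing $t$ splits and contracting the edges between inner vertices. The restrictions of the region boundaries therefore span a subspace of codimension at most $t$ in $\mathcal C(\bar G^-)$.

Third, consider the boundary of a region. If it has no seam edge, its restriction lies in $L$ by the definition of $\mathcal F$. If it has a seam edge, then by Claim B the region contains one of the two faces of $K$ at that edge. If this face is non-exceptional, it is the whole region and belongs to $\mathcal F$. At most $9|Q|$ regions contain an exceptional face.

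In total, $L$ has codimension at most $t+28|Q|=\mathcal O(t)$. Lemma 12 now gives the required embedding. ∎

## 5 Concluding Remarks

The splitting number of every graph can be approximated in polynomial time within a factor that is polylogarithmic in the optimum. A polynomial-time approximation scheme is impossible unless $\mathrm P=\mathrm{NP}$ [11], and the gap between these bounds remains open. For fixed $r$, Lemma 13 loses only constant factors. Every logarithm in the ratio goes back to Lemma 11, either directly or through the choice of $r$. A better algorithm for cutting open a given embedding would therefore improve Theorem 1. We have not optimized the constants, and they are too large for practical use.

Our result concerns unrestricted planar drawings. It does not cover the setting of [12], where only one layer may be split and the other must follow a tree. It would be interesting to extend Theorem 1 to graphs in which some vertices may not be split, and to remove the dependence on the degree from Corollary 3.
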